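\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\title[A short proof that permutation quotients are canonical]
{A short proof that permutation quotients\\ have canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasuda proved, using the wild McKay correspondence, that the quotient of an
affine space by a permutation group is canonical over any field, and that the
associated pair is log canonical, and Kawamata log terminal outside
characteristic two. We prove these statements directly, using the Cartier
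operator, one blow-up and the discriminant of an Eisenstein polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Finite quotient singularities in characteristic zero are log terminal, and the
Reid--Shepherd-Barron--Tai criterion \cite[(4.11)]{Rei} decides which of them
are canonical. In positive characteristic, a linear quotient need not even be
log canonical \cite{Yam}. Yasuda \cite{Yas} showed that permutation
representations escape this pathology.

Let $k$ be any field, of characteristic $p\ge0$, and let a subgroup
$G\subset S_n$ permute the coordinates $x_1,\dots,x_n$ of $V=\AA^n_k$. Write
$\pi\colon V\to X=V/G$ for the quotient, and $B$ for the effective
$\QQ$-divisor determined by $\pi^*(K_X+B)=K_V$. We give a new proof of the two
main results of \cite{Yas}.

\begin{thm}[{\cite[Theorem 1.2]{Yas}}]\label{thm:can}
The singularities of $X$ are canonical.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Yas}}]\label{thm:log}
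The pair $(X,B)$ is log canonical for every $p$, and Kawamata log terminal for
$p\ne2$.
\end{thm}

Before \cite{Yas}, Hochster and Huneke \cite[Section 6]{HH} had observed that
$X$ is $F$-pure when $p>0$, which makes it log canonical by the theorem of
Hara and Watanabe \cite{HW}. Some cases of Theorem~\ref{thm:can} were known
from crepant resolutions, such as the Hilbert scheme of points of the plane
\cite[Chapter 7]{BK}. The only general proof we know of is Yasuda's. It rests
on motivic integration over wild Deligne--Mumford stacks \cite{YasDM}, on
moduli spaces of formal torsors \cite{TY}, and on a motivic form of Krasner's
mass formula \cite{YasMass}.

Our proof uses none of these. Its main ingredient is the following inequality
for the log discrepancy $\ell(E)$ of $(X,B)$ at a divisor $E$ with valuation
$v_E$. If $G$ permutes the rational functions $y_1,\dots,y_n$ and
$dx_1\wedge\dots\wedge dx_n=h\,dy_1\wedge\dots\wedge dy_n$, then
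\[
\ell(E)\ge v_E(h\,y_1\cdots y_n).
\]
After a blow-up, we apply this orbit by orbit. We keep the coordinates in an
orbit if their product vanishes to order at least two. Otherwise they are the
roots of an Eisenstein polynomial, and we use its coefficients instead. The
outcome is that $\ell(E)<1$ can occur only when $X$ is smooth at the generic
point of the centre of $E$. In particular, we need to compute neither $B$ nor
the Cartier index of $K_X$.

Several of the ideas have earlier sources. The proof of the inequality above
is the familiar argument that $F$-purity implies log canonicity \cite{HW},
applied to the monomial splitting behind the observation in \cite{HH}. The
formula for the discriminant of an Eisenstein polynomial is classical. It
underlies the mass formulas of Krasner and Serre \cite{Kra,Ser} and their
motivic versions \cite{YasMass}, and our Lemma~\ref{lem:eis} takes the place
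of \cite[Theorem 3.4]{Yas}. Passing from the centre of a divisor to a closed
point is a standard device for minimal log discrepancies; cf.\ \cite{Amb}.
Finally, the division into cases by orbit size, and the use of a linear
relation over $\FF_2$ when $p=2$, follow the pattern of
\cite[Section 3.3]{Yas}.

Section~\ref{sec:prelim} fixes notation and recalls the Cartier operator.
Section~\ref{sec:est} contains the estimates, and Section~\ref{sec:proofs}
deduces the theorems. The field $k$ is algebraically closed except in
Sections~\ref{sub:disc} and~\ref{sub:field}. When $p=0$, we agree that
$p\nmid m$ for every $m\ge1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrepancies}\label{sub:disc}

A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with
a birational morphism $f\colon Y\to X$. Its \emph{centre} is the closure of
$f(E)$. Being a finite quotient of a smooth variety, $X$ is $\QQ$-factorial.
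For a $\QQ$-divisor $\Delta$ on $X$, the discrepancy $a(E;X,\Delta)$ is the
coefficient of $E$ in $K_Y-f^*(K_X+\Delta)$. It is unchanged if we shrink $Y$
around the generic point of $E$. We put
\[
\ell(E):=1+a(E;X,B).
\]
Theorem~\ref{thm:can} asserts that $a(E;X,0)\ge0$ for all $E$.
Theorem~\ref{thm:log} asserts that $\ell(E)\ge0$ for all $E$, with strict
inequality if $p\ne2$.

\subsection{Differential forms}

Put $L=k(x_1,\dots,x_n)$ and $K=L^G$. Let $v_E$ be the valuation of $K$
defined by $E$, with value group $\ZZ$. We choose a $\QQ$-valued extension to
$L$ and denote it by $v_E$ as well. It is non-negative on $k[V]$, which is
integral over $k[X]$.

Suppose that $0\ne\theta\in\Omega^n_{L/k}$ is $G$-invariant up to sign. Then
$\theta^{\otimes2}$ descends to a rational bicanonical form on $X$, and we set
\[
\ell_E(\theta):=1+\tfrac12\ord_E(\theta^{\otimes2})\in\tfrac12\ZZ .
\]
This is an integer if $\theta$ is invariant. If $h\in L^\times$ is invariant
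up to sign, then $\ell_E(h\theta)=v_E(h)+\ell_E(\theta)$.

Let $\omega=dx_1\wedge\dots\wedge dx_n$, and use
$\frac12\divisor(\omega^{\otimes2})$ as the canonical divisor of each of $V$,
$X$ and $Y$. Then $K_V=0$, hence $K_X+B=0$, and therefore
\[
\ell(E)=\ell_E(\omega).
\]
In particular, $\ell(E)\in\frac12\ZZ$, and $\ell(E)\in\ZZ$ if $G$ consists of
even permutations.

\subsection{The Cartier operator}\label{sub:cartier}

Let $p>0$, and let $M/k$ be a function field of transcendence degree $n$. The
Cartier operator is an additive map $C\colon\Omega^n_{M/k}\to\Omega^n_{M/k}$
with the following standard properties; see \cite[Section 1.3]{BK}.
\begin{enumerate}
\item $C(h^p\theta)=h\,C(\theta)$ for $h\in M$.
\item $C$ fixes $\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$ for all
$y_1,\dots,y_n\in M^\times$.
\item $C$ preserves the regular forms on any smooth variety with function
field $M$.
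\item $C$ is compatible with finite separable extensions of $M$.
\end{enumerate}

\section{Permutation actions and discrepancy estimates}\label{sec:est}

\subsection{Logarithmic forms}

\begin{lem}\label{lem:log}
Suppose that $G$ permutes $y_1,\dots,y_n\in L$ and that
$\omega=h\,dy_1\wedge\dots\wedge dy_n$ with $h\in L$. Then
$\ell(E)\ge v_E(h\,y_1\cdots y_n)$ for every divisor $E$ over $X$.
\end{lem}

\begin{proof}
The form $\theta=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}$ is
invariant up to sign, and $\omega=h\,y_1\cdots y_n\,\theta$. So we must show
that $\ell_E(\theta)\ge0$.

If $p=0$, put $M=L$. If $p>0$, let $M$ be the fixed field of the stabilizer of
$\theta$ in $G$; then $[M:K]\le2$, and $M=K$ when $p=2$. In all cases
$\theta\in\Omega^n_{M/k}$, and $M/K$ is Galois of degree invertible in $k$.
Let $E'$ be a prime divisor above $E$ on the normalization of $Y$ in $M$, with
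ramification index $e$ and local equation $t$. The Hurwitz formula for tame
ramification \cite[2.41]{Kol} gives
\[
1+\ord_{E'}(\theta)=e\,\ell_E(\theta).
\]
It remains to see that $\theta$ has at most a simple pole along $E'$.

For $p=0$ this is clear on writing each $y_i\in M$ as a power of $t$ times a
unit. For $p>0$, properties (2) and (4) give $C(\theta)=\theta$ in
$\Omega^n_{M/k}$. Suppose that $\theta$ has a pole of order $j\ge2$. Since
$p(j-1)\ge j$, the form $t^{p(j-1)}\theta$ is regular at the generic point of
$E'$. By (1) and (3), so is $C(t^{p(j-1)}\theta)=t^{j-1}\theta$, a
contradiction.
\end{proof}

\subsection{Eisenstein polynomials}

\begin{lem}\label{lem:eis}
Let $v$ be a valuation of $K$, trivial on $k$, with value group $\ZZ$. Let
$P=T^m+c_{m-1}T^{m-1}+\dots+c_0\in K[T]$ have nonzero coefficients and
discriminant $D\ne0$. If $v(c_0)=1$ and $v(c_i)\ge1$ for all $i<m$, then
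\[
v(c_0\cdots c_{m-1})-\tfrac12v(D)\ \ge\
\begin{cases}(m+1)/2&(p\nmid m),\\ m/2&(p\mid m).\end{cases}
\]
\end{lem}

\begin{proof}
Put $c_m=1$ and $d=v(D)$, and extend $v$ to a splitting field of $P$. Every
root $x$ has valuation $1/m$, so the nonzero terms of
$P'(x)=\sum_{i=1}^m ic_ix^{i-1}$ have distinct valuations modulo $\ZZ$. As
$D=\pm\prod_xP'(x)$, we obtain
\begin{equation}\label{eq:disc}
d=\min\{\,m\,v(c_i)+i-1 : 1\le i\le m,\ p\nmid i\,\}.
\end{equation}
If $p\nmid m$, the term $i=m$ gives $d\le m-1$, and we conclude from
$v(c_0\cdots c_{m-1})\ge m$.

Let $p\mid m$. At least $(d-m)/2$ of the integers $j$ with $m<j\le d$ are
prime to $p$. Write such a $j$ as $i+ms$ with $0\le i<m$. Then $p\nmid i$, and
\eqref{eq:disc} shows that $1\le s\le v(c_i)-1$. Counting the pairs $(i,s)$
gives
\[
\frac{d-m}2\le\sum_{i=0}^{m-1}\bigl(v(c_i)-1\bigr)=v(c_0\cdots c_{m-1})-m,
\]
which is the claim.
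\end{proof}

\subsection{Divisors centred in the fixed locus}

For $m\ge1$, define
\[
\beta(m):=\begin{cases}
\min\{1,(m-1)/2\}&(p\nmid m),\\
\min\{1,(m-2)/2\}&(p\mid m).
\end{cases}
\]
Note that $\beta(m)\ge0$ always, and that $\beta(m)=1$ for $m\ge4$.

\begin{prop}\label{prop:bound}
Let $m_1,\dots,m_r$ be the sizes of the $G$-orbits on $\{x_1,\dots,x_n\}$. If
the centre of $E$ lies in $\pi(V^G)$, then
\[
\ell(E)\ge\beta(m_1)+\dots+\beta(m_r).
\]
\end{prop}

\begin{proof}
Shrink $Y$ so that $Y$ and $E$ are smooth and $\divisor_Y(\omega^{\otimes2})$
is a multiple of $E$. Translation by a point of $V^G$ commutes with $G$ and
preserves $\omega$, so we may assume that $\pi(0)\in f(E)$. Let $W$ be an
irreducible component of $E\cap f^{-1}(\pi(0))$. Since $E$ maps into the
$r$-dimensional variety $\pi(V^G)$, the codimension $c$ of $W$ in $E$ is at
most $r$. Remove the singular locus of $W$ and blow up $Y$ along $W$. The
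divisor $F$ lying over $W$ (which is $E$ itself if $c=0$) has centre $\pi(0)$,
and
\begin{equation}\label{eq:blowup}
\ell(F)=\ell(E)+c\le\ell(E)+r.
\end{equation}

Put $v=v_F$. For an orbit $S$ of size $m$, write
\[
\prod_{x\in S}(T-x)=T^m+c_{m-1}T^{m-1}+\dots+c_0,
\]
and let $D$ be the discriminant of this polynomial. The $c_i$ are invariant
polynomials vanishing at $0$, so $v(c_i)\ge1$. We attach $m$ functions to $S$,
and record their contribution to the bound of Lemma~\ref{lem:log} for $F$.
\begin{itemize}
\item If $v(c_0)\ge2$, take the elements of $S$. They contribute
$v\bigl(\prod_{x\in S}x\bigr)=v(c_0)\ge2\ge1+\beta(m)$.
\item If $v(c_0)=1$, take $c_0,\dots,c_{m-1}$. Their Jacobian with respect to
the elements of $S$ is, up to sign, the Vandermonde determinant, whose square
is $D$. So they contribute $v(c_0\cdots c_{m-1})-\frac12v(D)$, which is at
least $1+\beta(m)$ by Lemma~\ref{lem:eis}.
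\end{itemize}
The $n$ functions so chosen are permuted by $G$. Hence Lemma~\ref{lem:log}
gives $\ell(F)\ge r+\sum_i\beta(m_i)$, and \eqref{eq:blowup} finishes the
proof.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that the centre of $E$ lies in $\pi(V^G)$ and that $\ell(E)<1$. Then
$X$ is smooth. If moreover $p\ne2$, then $\ell(E)=1/2$.
\end{prop}

\begin{proof}
Let $\Gamma\supset G$ be the product of the symmetric groups of the orbits.
Since $V/\Gamma\cong\AA^n_k$, smoothness will follow once we show that
$G=\Gamma$. Note that $G\ne1$, for otherwise $(X,B)=(V,0)$ and $\ell(E)\ge1$.

\emph{Case $p\ne2$.} Here $\beta(m)\ge1/2$ for all $m\ge2$. By
Proposition~\ref{prop:bound}, there is exactly one nontrivial orbit, its size
is $2$ or $3$, and $\ell(E)=1/2$. As $\ell(E)\notin\ZZ$, the group $G$
contains an odd permutation. A transitive subgroup of $S_2$ or $S_3$ with an
odd element is the whole group, so $G=\Gamma$.

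\emph{Case $p=2$.} Here $\beta(m)=1$ for all $m\ge3$, so the nontrivial orbits
are pairs. Rename them $\{z_i,z_i'\}$ for $1\le i\le q$, so that
$\Gamma=\FF_2^q$. Suppose that $G\ne\Gamma$. Then $G$ lies in a hyperplane:
there is a nonempty set $I\subset\{1,\dots,q\}$ such that every element of $G$
swaps an even number of the pairs indexed by $I$.

The invariants $s_i=z_i+z_i'$ vanish on $V^G$, so $v_E(s_i)\ge1$. Choose
$j\in I$ with $v_E(s_j)$ minimal, and put
\[
u:=s_j\sum_{i\in I}\frac{z_i}{s_i}
  =z_j+\sum_{i\in I\setminus\{j\}}\frac{s_j}{s_i}\,z_i .
\]
Swapping the $i$th pair adds $1$ to $z_i/s_i$, so $u$ is $G$-invariant. The
choice of $j$ gives $v_E(u)\ge0$. Let $y_1=u$ and $y_2=s_j$, and let
$y_3,\dots,y_n$ be the coordinates other than $z_j,z_j'$. These functions are
permuted by $G$. Since $u-z_j\in k(y_2,\dots,y_n)$, we have
\[
dy_1\wedge\dots\wedge dy_n
=dz_j\wedge ds_j\wedge dy_3\wedge\dots\wedge dy_n=\omega .
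\]
Lemma~\ref{lem:log} now gives $\ell(E)\ge v_E(s_j)\ge1$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:can} and \ref{thm:log}}\label{sec:proofs}

\subsection{Reduction to an algebraically closed field}\label{sub:field}

Let $k$ be arbitrary, with algebraic closure $\bar k$. The formation of $X$
and $B$ commutes with base change to $\bar k$. Let $E\subset Y$ be a divisor
over $X$, and shrink $Y$ so that it is regular. Then $Y_{\bar k}$ is a
Gorenstein variety birational to $X_{\bar k}$. Let $Y'$ be its normalization,
and let $\nu\colon Y'\to Y$ be the induced map. By duality for the
normalization, $\nu^*K_Y-K_{Y'}$ is the conductor divisor, which is effective.
So if $E'$ is a component of $\nu^*E$, of multiplicity $e\ge1$, then
\[
a(E';X_{\bar k},\Delta_{\bar k})\le e\cdot a(E;X,\Delta)
\qquad\text{for }\Delta\in\{0,B\}.
\]
When $a(E;X,\Delta)$ is negative, the right side is at most $a(E;X,\Delta)$.
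A counterexample to either theorem over $k$ would therefore give one over
$\bar k$, and we may assume that $k=\bar k$.

\subsection{Proof of Theorem \ref{thm:log}}\label{sub:log}

Let $E$ be a divisor over $X$. Choose an irreducible closed subset
$Z\subset V$ mapping onto the centre of $E$, and let $H\subset G$ be the
subgroup fixing $Z$ pointwise. Let $(X',B')$ be the pair attached to $H$, so
that $X'=V/H$, and let $\xi\in X'$ be the image of the generic point of $Z$.
Since $H$ is the inertia group of that generic point, $X'\to X$ is \'etale on
a neighbourhood $U$ of $\xi$ \cite[Expos\'e V, Proposition 2.2]{SGA}.
Moreover, $K_X+B$ pulls back to $K_{X'}+B'$, because both pull back to $K_V$.

The variety $Y\times_XU$ is \'etale over $Y$ and birational to $X'$. It has a
prime divisor $E'$ above $E$ whose generic point maps to $\xi$, and
\[
a(E';X',B')=a(E;X,B).
\]
The centre of $E'$ lies in the image of $V^H$, so the results of
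Section~\ref{sec:est} apply to $H$ and $E'$. Proposition~\ref{prop:bound}
gives $\ell(E)\ge0$. If $p\ne2$, Proposition~\ref{prop:key} gives
$\ell(E)\ge1/2$. \qed

\subsection{Proof of Theorem \ref{thm:can}}

Let $E$ be a divisor over $X$. If $\ell(E)\ge1$, then, since $B$ is effective,
\[
a(E;X,0)\ge a(E;X,B)\ge0.
\]
If $\ell(E)<1$, then the variety $X'$ of Section~\ref{sub:log} is smooth by
Proposition~\ref{prop:key}. As $X'\to X$ is \'etale at $\xi$, the variety $X$
is smooth at the generic point of the centre of $E$. Thus $a(E;X,0)\ge0$ in
this case too. \qed

\end{document}
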